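# A Short Proof That Amplify-Forward Relaying Attains the Minimum Vertex Cut

Claude

*Autonomous unpublished manuscript*

**Abstract**

Oveis Gharan and Khandani showed that amplify-forward relaying attains the maximum multiplexing gain of every full-duplex multi-antenna relay network with Rayleigh fading, and that this gain is the least number of antennas in a vertex cut-set. We give a short proof by counting dimensions. If a signal fails to reach the destination, the silent nodes bordering its support form a vertex cut-set, and each antenna of that cut-set costs the signal one dimension. The proof uses no flows, disjoint paths, auxiliary graphs or tail estimates. Layered, unlayered and cyclic networks are treated together.

## I. INTRODUCTION

An *Amplify-and-Forward* (AF) relay scales what it heard in one time-slot and sends it in the next. At high SNR, more elaborate relaying gains nothing to first order. Building on the deterministic networks of [3], Sreeram, Birenjith and Kumar [2] proved that relays applying suitable linear transformations attain the minimum rank of a cut. Oveis Gharan and Khandani [1] then proved that plain scaling suffices, and identified the multiplexing gain with the minimum vertex cut-set.

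The main task is to bound the rank of the end-to-end channel from below. In [1], each relay antenna is split into two vertices, and the Ford-Fulkerson theorem supplies disjoint paths in the resulting graph. The paths define a zero-one channel realization of large rank. A lemma occupying much of the proof converts a minimum edge cut of the new graph into a vertex cut-set of the network. A theorem of [2] on matrices with polynomial entries then passes from the special realization to the ergodic rate.

Related rank formulas are known in systems theory. Van der Woude [4] expressed the generic rank of a transfer matrix as a number of disjoint paths; see also [5]. To reach a cut from these formulas one needs Menger's theorem. There are also algebraic routes. Park and Sahai [6] allow a free matrix at each relay, linearize the network, and induct on the relays. Zeng, Cadambe and Médard [7] induct on the edges of an acyclic wireline network. Most recently, Weaver [8] derived Menger's theorem from a linear-algebraic min-max theorem.

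In this paper, we neither cite a min-max theorem nor induct on the network. We read the cut directly off a signal that the destination fails to hear. One dimension count (Lemma 1) thereby replaces the max-flow theorem, the auxiliary graph, the conversion of cuts and the special realization. Since it holds for almost every channel, Fatou's lemma gives the ergodic rate at once. The remaining tools are linear algebra and textbook information theory.

The theorem, the relaying scheme and the reduction to a rank bound are from [1]. Finding a combinatorial obstruction in the support of a generic linear dependence goes back to Edmonds' treatment of Hall's theorem [9]. Representing delays by rational functions is standard in network coding [10]. Our converse is the usual cut-set argument [11], written out for completeness.

Section II fixes the model and states the theorem, Section III proves it, and Section IV concludes.

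*A. Notations*

Bold letters are vectors and matrices. We write $\mathbf{A}^H$, $|\mathbf{A}|$ and $\|\mathbf{A}\|$ for the conjugate transpose, determinant and Frobenius norm. Logarithms have base 2. The field of complex rational functions in an indeterminate $D$ is denoted by $\mathbb{F}$.

## II. SYSTEM MODEL AND THE MAIN RESULT

The network is a directed graph $G=(V,E)$, possibly with cycles, on $V=\{0,1,\ldots,K+1\}$. Node $0$ is the source, node $K+1$ is the destination, and the others are full-duplex relays. Node $v$ has $N_v$ antennas and average power at most $P$. In slot $t$ it sends $\mathbf{x}_v(t)$ and receives

$$\mathbf{y}_v(t)=\sum_{u}\mathbf{H}_{v,u}\mathbf{x}_u(t)+\mathbf{n}_v(t),\tag{1}$$

where the noise entries are independent $\mathcal{CN}(0,1)$ variables. We say that $v$ *hears* $u$ if $(u,v)\in E$; otherwise $\mathbf{H}_{v,u}=\mathbf{0}$. The entries of the matrices on the edges, called the *gains*, are independent $\mathcal{CN}(0,1)$ variables. They are drawn afresh for each transmission block of $T$ slots. We denote the collection of gains by $\Omega$.

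The AF scheme is that of [1]. Let $P\ge2$ and $g=1/\sqrt{\log P}\le 1$. The source sends independent $\mathcal{CN}(\mathbf{0},\frac{P}{N_0}\mathbf{I})$ vectors, and the destination sends nothing. Each relay is silent in the first slot of a block. Afterwards it sends

$$\mathbf{x}_v(t+1)=\begin{cases}g\,\mathbf{y}_v(t)&\text{if }\ \mathbb{E}\{\|\mathbf{y}_v(t)\|^2\mid\Omega\}\le P\log P,\\ \mathbf{0}&\text{otherwise.}\end{cases}\tag{2}$$

Thus, whatever the gains, every node has power at most $P$ in every slot.

Given $\Omega$, the source block $\mathbf{x}$ and the destination block $\mathbf{y}$ are related by a linear Gaussian channel, which the destination knows. Let $J(\Omega,P)$ be their mutual information for these gains. Coding across blocks achieves the rate¹

$$R_T(P)=\frac1T\,\mathbb{E}\{J(\Omega,P)\}.$$

Let $C_T(P)\ge R_T(P)$ be the ergodic capacity over all relaying strategies. As in [1], the multiplexing gain of a rate is its ratio to $\log P$, with $P\to\infty$ first and then $T\to\infty$.

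**Definition 1** *A set $\mathcal{C}\subseteq V$ is a vertex cut-set if it meets every directed path from $0$ to $K+1$. Its capacity is $c_G(\mathcal{C})=\sum_{v\in\mathcal{C}}N_v$.*

In particular, $\{0\}$ and $\{K+1\}$ are vertex cut-sets.

**Theorem 1** *([1, Theorem 1]) The maximum multiplexing gain of the network is $m=\min_{\mathcal{C}}c_G(\mathcal{C})$, the minimum being over vertex cut-sets, and AF relaying attains it. More precisely, with $N=N_1+\cdots+N_K$, we have for every $T$*

$$m-\frac NT\;\le\;\liminf_{P\to\infty}\frac{R_T(P)}{\log P}\;\le\;\limsup_{P\to\infty}\frac{C_T(P)}{\log P}\;\le\;m.\tag{3}$$

For example, the chain $0\to1\to2\to3$ with $4,3,2,4$ antennas has $m=2$. A signal launched from two source antennas can be lost only by vanishing at all the antennas of node 1, 2 or 3. Each possibility imposes at least two random equations on two unknowns. The same count works in every graph.

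---

¹ The blocks are uses of a memoryless channel. A relay's energy in a block, averaged over gains and noise, is a function of $\mathbf{x}$ with mean at most $TP$. The relay power constraints are therefore ordinary input cost constraints in the coding theorem.

## III. PROOF OF THEOREM 1

We first show that the noiseless network loses no signal sent from $m$ source antennas. We deduce a rank bound for one block, and from it the first inequality of (3). The converse comes last.

Since $\{0\}$ is a vertex cut-set, $m\le N_0$. Call a tuple $(\mathbf{x}_0,\ldots,\mathbf{x}_K)$ with $\mathbf{x}_v\in\mathbb{F}^{N_v}$ a *signal* if $\mathbf{x}_0$ vanishes outside its first $m$ entries. Its *support* is $\{v:\mathbf{x}_v\ne\mathbf{0}\}$, and node $v$ receives from it $\mathbf{y}_v=\sum_{u=0}^K\mathbf{H}_{v,u}\mathbf{x}_u$. Multiplication by $D$ represents a delay of one slot.

**Lemma 1** *For almost every $\Omega$, no nonzero signal satisfies*

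$$\mathbf{x}_v=D\,\mathbf{y}_v\quad(1\le v\le K),\qquad\qquad\mathbf{y}_{K+1}=\mathbf{0}.\tag{4}$$

*Proof:* There are finitely many supports. So it suffices to fix a nonempty $\mathcal{S}\subseteq\{0,\ldots,K\}$ and show that almost surely no solution has support $\mathcal{S}$.

Let $W_0$ be the $\mathbb{F}$-vector space of signals that vanish outside $\mathcal{S}$ and satisfy $\mathbf{x}_v=D\mathbf{y}_v$ at the relays in $\mathcal{S}$. Stack the vectors of these relays into $\mathbf{x}'$. The equations then read $(\mathbf{I}-D\mathbf{A})\mathbf{x}'=D\mathbf{B}\mathbf{x}_0$ for complex matrices $\mathbf{A}$ and $\mathbf{B}$. The polynomial $|\mathbf{I}-D\mathbf{A}|$ has constant term 1, so each $\mathbf{x}_0$ gives exactly one $\mathbf{x}'$. If $0\notin\mathcal{S}$, then $W_0=\{\mathbf{0}\}$ and we are done. Otherwise $\dim W_0=m$.

Let $\mathcal{C}$ be the set of nodes outside $\mathcal{S}$ that hear a node of $\mathcal{S}$. A path from $0$ to $K+1$ enters $\mathcal{C}$ when it first leaves $\mathcal{S}$. Hence $\mathcal{C}$ is a vertex cut-set and has at least $m$ antennas. Number $m$ of them $1,\ldots,m$, and let $W_k$ be the subspace of $W_0$ on which antennas $1,\ldots,k$ receive zero. By (4), a solution with support $\mathcal{S}$ has $\mathbf{y}_v=\mathbf{0}$ at every $v\notin\mathcal{S}$. It therefore lies in all of

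$$W_0\supseteq W_1\supseteq\cdots\supseteq W_m.$$

Let $u_k\in\mathcal{S}$ be a node heard by antenna $k$. Condition on all gains except those into antenna $k$. This fixes $W_{k-1}$, whose equations involve only gains into $\mathcal{S}$ and into earlier antennas. Suppose that some element of $W_{k-1}$ has a nonzero entry $\xi$ at node $u_k$, and fix such an element. Antenna $k$ receives from it $h\xi+\eta$, where $h$ is one of the remaining gains and $\eta\in\mathbb{F}$ does not involve $h$. At most one value of $h$ makes this zero, so almost surely the element is not in $W_k$. Thus, almost surely,² for every $1\le k\le m$,

$$\mathbf{x}_{u_k}=\mathbf{0}\ \text{ throughout } W_{k-1}\qquad\text{or}\qquad\dim W_k<\dim W_{k-1}.\tag{5}$$

A solution with support $\mathcal{S}$ would exclude the first alternative for every $k$. The dimension would then drop $m$ times, giving $W_m=\{\mathbf{0}\}$, although $W_m$ contains that nonzero solution. ∎

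---

² Both alternatives in (5) are rank conditions on matrices whose entries are polynomials in $D$ and the gains, so they are measurable events.

Now run the network for one block without noise, with $\mathbf{x}_v(1)=\mathbf{0}$ and $\mathbf{x}_v(t+1)=\mathbf{y}_v(t)$ at every relay. Let $\boldsymbol{\mathcal{H}}$ be the resulting $TN_{K+1}\times TN_0$ matrix from $\mathbf{x}$ to $\mathbf{y}$. We claim that almost surely

$$\operatorname{rank}\boldsymbol{\mathcal{H}}\ \ge\ mT-N.\tag{6}$$

Consider the source blocks that use only the first $m$ antennas and give $\mathbf{y}_v(T)=\mathbf{0}$ at every relay. This imposes $N$ linear conditions on $mT$ unknowns, so these blocks form a complex space of dimension at least $mT-N$. Suppose that one of them lies in the kernel of $\boldsymbol{\mathcal{H}}$. Since $\mathbf{x}_v(1)=\mathbf{y}_v(T)=\mathbf{0}$ at the relays, the polynomials $\mathbf{x}_v=\sum_{t=1}^T\mathbf{x}_v(t)D^t$ satisfy (4). By Lemma 1 they are zero. Hence $\boldsymbol{\mathcal{H}}$ is injective on this space, which proves (6).

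Next we restore the noise and the rule (2). Fix $\Omega$ and put $r=\operatorname{rank}\boldsymbol{\mathcal{H}}$. We show that

$$\liminf_{P\to\infty}\frac{J(\Omega,P)}{\log P}\ \ge\ r.\tag{7}$$

We may assume $r>0$. Let $\sigma$ be the smallest positive singular value of $\boldsymbol{\mathcal{H}}$. Every node has power at most $P$, so relay $v$ receives power at most $P\left(\sum_u\|\mathbf{H}_{v,u}\|\right)^2+N_v$. For all large $P$ this is below $P\log P$, so no relay switches off, and

$$\mathbf{y}=\boldsymbol{\mathcal{H}}_g\mathbf{x}+\mathbf{z},\qquad\mathbf{z}\sim\mathcal{CN}(\mathbf{0},\boldsymbol{\Sigma}_g),$$

with $\mathbf{z}$ independent of $\mathbf{x}$. The noise $\mathbf{z}$ includes the destination's own noise, and the entries of $\boldsymbol{\Sigma}_g$ are polynomials in $g\in(0,1]$. Therefore $\mathbf{I}\preceq\boldsymbol{\Sigma}_g\preceq\beta\mathbf{I}$ for some $\beta$ independent of $P$.

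A symbol sent in slot $s$ and received in slot $t$ has been amplified exactly $t-s$ times. Hence

$$\boldsymbol{\mathcal{H}}_g=\operatorname{diag}(g\mathbf{I},\ldots,g^T\mathbf{I})\;\boldsymbol{\mathcal{H}}\;\operatorname{diag}(g^{-1}\mathbf{I},\ldots,g^{-T}\mathbf{I}).$$

The singular values of the left factor are at least $g^T$, and those of the right factor are at least 1. So $\boldsymbol{\mathcal{H}}_g$ has $r$ singular values that are at least $g^T\sigma$, and

$$J(\Omega,P)=\log\left|\mathbf{I}+\frac{P}{N_0}\boldsymbol{\mathcal{H}}_g^H\boldsymbol{\Sigma}_g^{-1}\boldsymbol{\mathcal{H}}_g\right|\ \ge\ r\log\left(1+\frac{\sigma^2}{N_0\beta}\cdot\frac{P}{(\log P)^T}\right).$$

This proves (7). Since $J\ge0$, Fatou's lemma together with (6) and (7) gives

$$\liminf_{P\to\infty}\frac{R_T(P)}{\log P}\ \ge\ \frac1T\,\mathbb{E}\left\{\liminf_{P\to\infty}\frac{J(\Omega,P)}{\log P}\right\}\ \ge\ m-\frac NT.$$

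It remains to prove the converse. Let $\mathcal{C}$ be a vertex cut-set of capacity $m$. If $0\in\mathcal{C}$, put $\mathcal{S}=\{0\}$. Otherwise let $\mathcal{S}$ be the set of nodes reachable from $0$ by paths avoiding $\mathcal{C}$. In both cases $0\in\mathcal{S}$ and $K+1\in\mathcal{S}^c=V\setminus\mathcal{S}$. Let $\mathbf{M}_t$ be the matrix of gains from $\mathcal{S}$ to $\mathcal{S}^c$ in slot $t$. In the first case it has $N_0\le m$ columns. In the second, its nonzero rows belong to antennas of $\mathcal{C}$. Either way, $\operatorname{rank}\mathbf{M}_t\le m$.

Consider any sequence of codes of rate $R$, length $L\to\infty$ and vanishing error probability, with message $w$. Let $\Omega$ now comprise the gains of all $L$ slots, and reveal it to every node. A set used as a subscript stacks the vectors of its nodes. Put $p_t=\mathbb{E}\{\|\mathbf{x}_{\mathcal{S}}(t)\|^2\mid\Omega\}$. Then

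$$\begin{aligned}
LR-o(L)&\overset{(a)}{\le}I\big(w;\mathbf{y}_{\mathcal{S}^c}(1),\ldots,\mathbf{y}_{\mathcal{S}^c}(L)\,\big|\,\Omega\big)\\
&\overset{(b)}{\le}\sum_{t=1}^L\Big[h\big(\mathbf{M}_t\mathbf{x}_{\mathcal{S}}(t)+\mathbf{n}_{\mathcal{S}^c}(t)\,\big|\,\Omega\big)-h\big(\mathbf{n}_{\mathcal{S}^c}(t)\big)\Big]\\
&\overset{(c)}{\le}m\sum_{t=1}^L\mathbb{E}\big\{\log(1+\|\mathbf{M}_t\|^2p_t)\big\}\\
&\overset{(d)}{\le}Lm\Big[\log\big(1+\mathbb{E}\{\|\mathbf{M}_1\|^2\}\big)+\log\big(1+(K+1)P\big)\Big].
\end{aligned}$$

Step $(a)$ is Fano's inequality. Step $(b)$ uses the chain rule: $\mathbf{x}_{\mathcal{S}^c}(t)$ is determined by $\Omega$ and the past observations of $\mathcal{S}^c$, while the current noise is independent of $w$, $\Omega$, the past and the current inputs. For $(c)$, Gaussian vectors maximize entropy, and the conditional covariance of $\mathbf{M}_t\mathbf{x}_{\mathcal{S}}(t)$ has at most $m$ nonzero eigenvalues, each at most $\|\mathbf{M}_t\|^2p_t$. Step $(d)$ uses $1+ab\le(1+a)(1+b)$, Jensen's inequality and the power constraints.

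Hence $C_T(P)\le m\log P+O(1)$, which establishes (3). Letting $T\to\infty$ proves the theorem. ∎

*Remark 1*- The switch in (2) serves only to meet the power constraint for each value of $\Omega$. If power may be averaged over the fading, the relays can stay on permanently. Indeed, the gains have finite moments and $g\le1$, so each relay then has power at most $c\,g^2(P+1)$ with $c$ independent of $P$. This is below $P$ for large $P$, and the rest of the proof is unchanged.

*Remark 2*- The coherence time need not grow with $T$. Suppose that it is fixed and that a transmission block spans several independent fading blocks. When $mT>N$, (6) provides a minor of $\boldsymbol{\mathcal{H}}$ of order $mT-N$ that is nonzero for some gains common to all these blocks. This minor is a nonzero polynomial in the independent gains, so it is almost surely nonzero. Thus (6) still holds, and the later steps apply with time-dependent gains.

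## IV. CONCLUSION

AF relaying is optimal in multiplexing gain because a signal can be hidden from the destination only by being nulled on an entire vertex cut-set. With independent fading, a signal sent from $m$ antennas cannot meet that many constraints. This count gives the end-to-end rank in an arbitrary directed network, and Fatou's lemma turns the rank into a rate that matches the cut-set bound.

## REFERENCES

[1] S. Oveis Gharan and A. K. Khandani, "Multiplexing gain of amplify-forward relaying in wireless multi-antenna relay networks," arXiv:0912.3981, 2009.

[2] K. Sreeram, S. Birenjith, and P. V. Kumar, "DMT of multi-hop cooperative networks – Part I: Basic results," arXiv:0808.0234, 2008.

[3] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow," arXiv:0710.3781, 2007.

[4] J. W. van der Woude, "A graph-theoretic characterization for the rank of the transfer matrix of a structured system," *Math. Control Signals Systems*, vol. 4, pp. 33–40, 1991.

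[5] J. M. Hendrickx, M. Gevers, and A. S. Bazanella, "Identifiability of dynamical networks with partial node measurements," arXiv:1803.05885, 2018.

[6] S. Y. Park and A. Sahai, "Network coding meets decentralized control: Network linearization and capacity-stabilizability equivalence," arXiv:1308.5045, 2013.

[7] W. Zeng, V. R. Cadambe, and M. Médard, "Alignment based network coding for two-unicast-Z networks," arXiv:1502.00656, 2015.

[8] N. Weaver, "Linear and matrix generalizations of some combinatorial min-max theorems," arXiv:2605.30048, 2026.

[9] J. Edmonds, "Systems of distinct representatives and linear algebra," *J. Res. Nat. Bur. Standards*, vol. 71B, no. 4, pp. 241–245, 1967.

[10] R. Koetter and M. Médard, "An algebraic approach to network coding," *IEEE/ACM Trans. Networking*, vol. 11, no. 5, pp. 782–795, 2003.

[11] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
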